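# The Sommerfeld Enhancement for a Light Mediator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dark matter that interacts through an attractive Yukawa potential annihilates at a Sommerfeld-enhanced rate. The enhancement is usually computed numerically or taken from the solvable Hulthén model. We derive a closed formula for the Yukawa potential itself. It holds in each fixed partial wave and becomes exact as $g=\alpha m_\chi/m_\phi\to\infty$, with error estimates that are uniform in velocity, including on resonance. The tail of the potential acts as a hard sphere of complex radius $b\approx\ln g+i\pi$. As applications, we find the logarithmic shifts of the resonances, the saturated enhancement, and the position, height and width of the quasi-bound-state peaks. The Hulthén formula underestimates the floor of the saturated enhancement in partial wave $l$ by a factor proportional to $(\ln g)^{2l}$.

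---

The relic density and the indirect-detection flux of dark matter (DM) both depend on its annihilation cross section. A light mediator can raise this cross section by orders of magnitude. Lisanti's lectures [1] treat the effect for $s$-waves. They solve the Coulomb limit, motivate resonant masses in the ratio $1:4:9$ by analogy with hydrogen, and leave the Yukawa problem itself to numerical integration. This is the result that we improve.

Several later or parallel treatments go further. Cassel [2] solved a model with a Hulthén potential and a modified centrifugal term, which has become the standard analytic approximation. Slatyer [3] matched Coulomb, WKB and exponential solutions in the $s$-wave and obtained the leading phase $\sqrt{2\pi g}$. The corresponding law for the critical couplings appears in [4]. For $l\geq1$, the enhancement on resonance scales as $v^{-4}$ [5], and quasi-bound states produce sharp peaks [6]. The Hulthén model has neither feature. Beneke *et al.* [6] described the peaks with WKB methods, but their $p$-wave coefficients differ from the numerical ones by factors of up to three. Recent work that needs accurate values relies on numerical tables [7].

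To our knowledge, no existing formula is asymptotically exact at all velocities for $l\ge1$, and none has a proven error estimate even for $l=0$. We provide both. The strategy of combining an interior phase with a reflection amplitude from the tail, which is described at threshold by a complex length, comes from atomic physics [8,9].

## 1 The Yukawa Problem

### 1.1 Radial Equation

Two particles of mass $m_\chi$ and relative velocity $v$ move in the potential $-\alpha e^{-m_\phi r}/r$, with $\alpha>0$. Define
$$x=m_\phi r,\qquad g=\frac{\alpha m_\chi}{m_\phi},\qquad \kappa=\frac{m_\chi v}{2m_\phi}.$$
The radial equation is
$$u''=(V-\kappa^2)u,\qquad V=\frac{l(l+1)}{x^2}-g\frac{e^{-x}}{x}.\tag{1.1}$$
Let $\varphi\sim x^{l+1}$ be the regular solution and $\mathcal A$ its amplitude at infinity. The Sommerfeld factor is $S_l=[(2l+1)!!/(\kappa^{l+1}\mathcal A)]^2$. Its Coulomb value is [2]
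$$S_l^{\rm C}=\frac{\pi g/\kappa}{1-e^{-\pi g/\kappa}}\prod_{j=1}^l\left(1+\frac{g^2}{4j^2\kappa^2}\right).$$

Throughout, $l$ is fixed and $g$ is sufficiently large. The constants $c$, $C$ and those in $O(\cdot)$ depend only on $l$. We write $k=1+\kappa$, and $\gamma$ is Euler's constant.

### 1.2 The Enhancement Formula

Let $b$ be the solution of
$$\operatorname{erfc}\sqrt{b/2}=-ie^{-\gamma}\sqrt{\frac{2}{\pi g}},\qquad 0<\operatorname{Im}b<\pi.\tag{1.2}$$
We will see that it is unique, and that
$$L\equiv\operatorname{Re}b=\ln g-\ln\ln g+2\gamma+o(1),\qquad \operatorname{Im}b=\pi-\frac{\pi}{L}+O(L^{-2}).\tag{1.3}$$
We also need the functions
$$M(x)=\sqrt{\frac{\pi x}{2}}\,e^{x/2}\operatorname{erfc}\sqrt{x/2},\qquad D_l(z)=\sum_{j=0}^l\frac{(2j)!\,(l+j)!}{4^j\,j!^2\,(l-j)!}\,z^{-2j}.$$
For real $z$, $D_l$ is the squared modulus of the free outgoing wave $h(z)=zh_l^{(1)}(z)$ [10]. Now define
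$$\Lambda=\kappa\int_0^{\operatorname{Im}b}\operatorname{Re}\frac{dt}{D_l(\kappa(L+it))},\qquad \Phi=\theta+\tfrac12\arg D_l(\kappa b),\tag{1.4}$$
where $\theta=\sqrt{2\pi g}-\frac12\arg M(b)$, and let
$$P(\Lambda,\Phi)=\frac{\sinh2\Lambda}{\cosh2\Lambda-\cos2\Phi}.$$

**Main result.** *For all $\kappa\ge1/L$,*
$$S_l=S_l^{\rm C}\,P(\Lambda,\Phi)\left[1+O(L^{-2})\right].\tag{1.5}$$
*For all $0<\kappa\le1/L$,*
$$S_l=S_l^{\rm C}\,P(\Lambda,\Phi+\eta)\left[1+O(L^{-3})\right],\tag{1.6}$$
*where the phase error $\eta(g,\kappa)$ is uniformly Lipschitz in $\ln g$ and satisfies*
$$\eta(g,0)=O(L^{-3}),\qquad \eta(g,\kappa)-\eta(g,0)=O(\kappa^2L^{-2}).\tag{1.7}$$

Notice that the phase error in (1.6) cannot be traded for a relative error, because the resonances become arbitrarily narrow as $\kappa\to0$. For the two lowest partial waves, (1.4) reads
$$\begin{aligned}l=0:&\quad\Lambda=\kappa\operatorname{Im}b, &&\Phi=\theta,\\ l=1:&\quad\Lambda=\operatorname{Im}[\kappa b-\arctan\kappa b], &&\Phi=\theta+\tfrac12\arg[1+(\kappa b)^{-2}].\end{aligned}$$
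The next two sections prove (1.5)–(1.7).

## 2 An Exact Representation

### 2.1 The Decaying Solution

The potential is repulsive on the negative real axis, which singles out a decaying solution there. To construct it, work in the strip $0\le\operatorname{Im}x\le\pi$ and set
$$\zeta(x)=i\sqrt{2\pi g}\,\operatorname{erfc}\sqrt{x/2}.$$
Then $\zeta'^2=-ge^{-x}/x$ and $\zeta=-2M\zeta'$. The phase of $\zeta'$ is given by
$$-\zeta'=|\zeta'|e^{-i\vartheta},\qquad \vartheta=\tfrac12(\operatorname{Im}x+\arg x-\pi).\tag{2.1}$$

We use the Liouville–Green theorem [11, Ch. 6, Thm. 11.1]. It states that $u''=(\zeta'^2+G)u$ has a holomorphic solution $(-\zeta')^{-1/2}e^{-\zeta}(1+\epsilon)$ with
$$|\epsilon|,\ |\epsilon'/\zeta'|\le\exp\left(\int\left|\zeta'^{-1/2}(\zeta'^{-1/2})''-G/\zeta'\right||dx|\right)-1.$$
The integral runs from a reference point, here $-\infty$, along any path on which $\operatorname{Re}\zeta$ does not increase.

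We have $|\vartheta|\le\pi/4$ on the half-strip $\operatorname{Re}x\le-1$, $0\le\operatorname{Im}x\le\pi/2$, and also on the line $\operatorname{Im}x=\pi/2$. Rightward paths of small slope are therefore admissible. Hence (1.1) has a solution
$$\Psi=\sqrt\pi\,(-\zeta')^{-1/2}e^{i\sqrt{2\pi g}-\zeta}(1+\epsilon).\tag{2.2}$$
On these sets, for $\operatorname{Re}x\le1$, both $\epsilon$ and $\epsilon'/\zeta'$ are $O(k^2/\sqrt g)$ and vanish as $\operatorname{Re}x\to-\infty$. On the negative axis $\zeta-i\sqrt{2\pi g}$ is real and $-\zeta'>0$, so $\Psi$ is real there.

### 2.2 Passing the Origin

For $x<0$, the Frobenius method gives
$$\Psi=c_1\left[\chi-\frac{\Pi}{2l+1}\varphi\ln(-x)\right]+c_2\varphi .$$
Here $\chi=x^{-l}(1+\cdots)$ is a Laurent series with real coefficients, and $c_1$, $c_2$, $\Pi$ are real. Continuing above the origin turns $\ln(-x)$ into $\ln x-i\pi$. For $x>0$, therefore,
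$$\operatorname{Im}\Psi=\frac{\pi c_1\Pi}{2l+1}\,\varphi,\qquad \operatorname{Im}(\bar\Psi\Psi')=\pi c_1^2\Pi .\tag{2.3}$$

Let $f$ be the solution asymptotic to $h(\kappa x)$, and let $f^*(x)=\overline{f(\bar x)}$. With $W$ the Wronskian, define the reflection amplitude
$$R=\frac{W_+}{W_-},\qquad W_+=W[f,\Psi],\qquad W_-=\overline{W[f^*,\Psi]} .$$
Expanding $\Psi$ in $f$ and $f^*$ gives
$$|W_-|^2-|W_+|^2=4\kappa\operatorname{Im}(\bar\Psi\Psi'),\qquad W_+-W_-=2iW[f,\operatorname{Im}\Psi].$$
Also $|W[f,\varphi]|=\kappa\mathcal A$. Whenever $|R|<1$, these relations and (2.3) yield the exact identity
$$S_l=\frac{\pi(2l-1)!!^2\,\Pi}{\kappa^{2l+1}}\;\frac{1-|R|^2}{|1-R|^2}.\tag{2.4}$$

To estimate $\Pi$, replace $e^{-x}$ by $e^{-\mu x}$ in (1.1). The Frobenius recursion makes $\Pi$ a homogeneous polynomial of degree $2l+1$ in $(g,\kappa,\mu)$. At $\mu=0$ it is the known logarithmic coefficient of the irregular Coulomb function [10, §14.1]:
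$$(2l-1)!!^2\,\Pi\big|_{\mu=0}=g\prod_{j=1}^l\left(\kappa^2+\frac{g^2}{4j^2}\right).$$
For $\kappa\le L^2$, the terms containing $\mu$ are $O(g^{2l})$. In this range,
$$S_l=S_l^{\rm C}\,\frac{1-|R|^2}{|1-R|^2}\left[1+O(1/g)\right].\tag{2.5}$$
The middle factor equals $P(\Lambda,\Phi)$ when $R=e^{-2\Lambda+2i\Phi}$. It remains to find $R$.

---
**Exercise:** Check that $\Pi=g$ for $l=0$, and that $\Pi=g(\kappa^2+g^2/4-g+1/2)$ for $l=1$.

---

## 3 The Reflection Amplitude

### 3.1 A Repulsive Wall

We follow $\Psi$ along the curve $\mathcal C$ on which $\zeta$ is real. Inside the strip, $|\vartheta|<\pi/2$, so $\operatorname{Re}\zeta'<0$. Thus $\operatorname{Re}\zeta>0$, and $\operatorname{Im}\zeta$ decreases strictly up each vertical segment. On the lower edge $\operatorname{Im}\zeta>0$. On the upper edge,
$$\zeta=\sqrt g\int_x^{\infty+i\pi}e^{-\operatorname{Re}t/2}\,t^{-1/2}dt$$
has negative imaginary part.

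It follows that $\mathcal C$ is a smooth graph over the real axis. It is independent of $g$ and avoids the origin. Since $|\zeta'|\to\infty$ on the left, it enters the half-strip where (2.2) holds. Along $\mathcal C$, $\zeta$ decreases from $\infty$ to $0$.

Parametrize $\mathcal C$ by $\zeta=2e^{-\gamma-y/2}$, so that $dx/dy=M$. The point $y=0$ is the unique solution of (1.2). Taking logarithms,
$$b+\ln b-2\ln M(b)=\ln g+2\gamma+i\pi .$$
At both ends of the strip $M=1-1/x+O(x^{-2})$, and this expansion can be differentiated. Eq. (1.3) follows.

Writing $\Psi=e^{i\sqrt{2\pi g}}M^{1/2}U(y)$ turns (1.1), without approximation, into
$$U_{yy}=\left[e^{-2\gamma-y}+Q\right]U,\qquad Q=M^2\left[\frac{l(l+1)}{x^2}-\kappa^2\right]+\frac{M'^2}{4}-\frac{MM''}{2}.\tag{3.1}$$
By (2.2), $U\sim\sqrt{2\pi/\zeta}\,e^{-\zeta}$ as $y\to-\infty$. The attractive Yukawa potential has become a repulsive exponential wall. Dropping the wall leaves the free radial equation in the new variables.

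Near the wall, $Q$ is almost constant. Let $Q_*$ be the value of the same expression at the real point $x=L$, and define
$$\varepsilon=L^{-3}+|\kappa|^2L^{-2},\qquad \|Q\|=\int_{-\infty}^\infty|Q|\,e^{-|y|/2}dy .$$
Since $M$ is bounded on $\mathcal C$, we have $|x|\ge L/2$ for $y\ge-cL$. There $|Q-Q_*|\le C\varepsilon(1+|y|)$. Elsewhere $|Q|\le Ck^2$. Therefore
$$\|Q-Q_*\|=O(\varepsilon),\qquad \|Q+\kappa^2\|+\sup_{y\ge0}|Q+\kappa^2|=O(k^2/L).\tag{3.2}$$

### 3.2 Stability of the Wall

We next show that a small change in $Q$ has a small effect. Fix $\kappa_0\ge0$, and in this subsection let $k=1+\kappa_0$. Consider any bounded continuous $Q=-\kappa_0^2+\delta Q$ with
$$\sup_{y\ge0}|\delta Q|<c,\qquad \|\delta Q\|<ck^{-C}.$$
We claim that as $y\to+\infty$, $U$ approaches a solution $H$ of $H_{yy}=QH$. Moreover, the data $X[Q]=(H(0),H_y(0))$ are analytic in $Q$ and obey
$$|X[Q_1]-X[Q_2]|\le Ck^C\,|X[Q_2]|\,\|Q_1-Q_2\|.\tag{3.3}$$
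To prove this, put $q=e^{-2\gamma-y}-\kappa_0^2$, define $y_1<0$ by $q(y_1)=1$, and treat three intervals in turn.

**Inside the wall, $y\le y_1$.** The unperturbed solution is $U_0=2K_{2i\kappa_0}(\zeta)$. The quantity $U_{0,y}^2-qU_0^2$ vanishes at $-\infty$ and has derivative $-q_yU_0^2\ge0$. Hence
$$U_{0,y}/U_0\ge\sqrt q\ge e^{(y_1-y)/2}.$$
The ratio $w=U/U_0$ satisfies
$$w(y)=1+\int_{-\infty}^y\left[U_0(t)^2\int_t^y\frac{dt'}{U_0(t')^2}\right]\delta Q(t)\,w(t)\,dt .$$
By the growth bound, the bracket and $U_0(t)^2/U_0(y_1)^2$ are both at most $Ce^{(t-y_1)/2}\le Cke^{t/2}$. Iteration shows that $w(y_1)$ and $w_y(y_1)$ are analytic in $Q$, with Lipschitz constant $Ck$.

**At the wall, $y_1\le y\le0$.** For unperturbed solutions, $E=|U_y|^2+(2-q)|U|^2$ satisfies
$$|(\ln E)_y|\le2+\frac{|q_y|}{2-q}.$$
The interval has length at most $2\ln k+C$. The propagator and its inverse are thus bounded by $Ck^C$. Also $\int|\delta Q|\le Ck\|\delta Q\|$ here, so Duhamel's formula gives Lipschitz constant $Ck^C$.

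**Outside the wall, $y\ge0$.** Use the norm $|U|+|U_y|/k$. By Gronwall's inequality, the propagator of $H_{yy}=QH$ satisfies $|T(y,t)|\le Ce^{|y-t|/8}$. Setting $(U,U_y)=T(y,0)Z$ gives
$$Z_y=e^{-2\gamma-y}\,T(0,y)\begin{pmatrix}0&0\\1&0\end{pmatrix}T(y,0)\,Z.$$
The coefficient is $O(e^{-3y/4})$. So $X=Z(\infty)$ exists, $U-H=O(e^{-y/2})$, and the map $Z(0)\mapsto X$ and its inverse are bounded. Changing $Q$ changes the coefficient by at most $Ce^{-3y/4}\int_0^y|Q_1-Q_2|$, whose integral is $O(\|Q_1-Q_2\|)$.

Composing the three maps proves (3.3).

### 3.3 Low Velocities

Take $\kappa\le\ln L$. By (3.2), we may apply (3.3) with $\kappa_0=\kappa$. For the constant $Q_*=\nu^2$, the solution is $U=2K_{2\nu}(\zeta)$. Its small-$\zeta$ expansion gives $H=N\sinh[\nu(y-s)]/\nu$, where
$$N^2=\frac{2\pi\nu}{\sin2\pi\nu},\qquad s=\frac1{2\nu}\ln\frac{\Gamma(1-2\nu)}{\Gamma(1+2\nu)}-2\gamma .$$
Since $Q_*$ is real and at most $O(L^{-2})$, both $N$ and $s$ are real. Also $s=O(|Q_*|)=O(L^{-2}+\kappa^2)$.

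Now return to the true $Q$. By (3.3), the data of $H$ change by $O(Nk^C\varepsilon)$. Free propagation over the distance $|s|$ costs only further powers of $k$. Rouché's theorem on the disc $|y-s|\le1/k$ then gives a simple zero $\tilde y$ of $H$, with
$$\tilde y=s+O(k^C\varepsilon),\qquad H_y(\tilde y)=N\left[1+O(k^C\varepsilon)\right].\tag{3.4}$$
Define
$$\tilde b=x(\tilde y),\qquad \tilde\theta=\sqrt{2\pi g}+\arg\left[M(\tilde b)^{-1/2}H_y(\tilde y)\right].$$
Near $b$, both $\operatorname{Im}M$ and $M'$ are $O(L^{-2})$. Hence
$$\operatorname{Re}(\tilde b-b)=O(L^{-2}+\kappa^2),\qquad |\operatorname{Im}(\tilde b-b)|+|\tilde\theta-\theta|=O(k^C\varepsilon).\tag{3.5}$$

At large distances, then, $\Psi$ approaches a free wave that vanishes at $\tilde b$ with a slope of phase $\tilde\theta$. This is the complex hard sphere. The Wronskians $W_\pm$ equal those of the limiting free waves, which we evaluate at $\tilde b$:
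$$R=e^{2i\tilde\theta}\,\frac{h(\kappa\tilde b)}{h(\kappa\overline{\tilde b})}=e^{-2\tilde\Lambda+2i\tilde\Phi}.$$
Here $\tilde\Lambda$ and $\tilde\Phi$ are given by (1.4) with $(\tilde b,\tilde\theta)$ in place of $(b,\theta)$. The second equality uses $h=\sqrt{D_l}\,e^{i\delta}$ and the Wronskian relation $\delta'=1/D_l$.

The coefficients of $D_l$ are positive. For $x=L(1+o(1))$, this implies
$$D_l(\kappa x)=D_l(\kappa L)[1+o(1)],\qquad F\equiv\partial_x\ln D_l(\kappa x)=O\!\left(\frac{1}{L(1+\kappa^2L^2)}\right).$$
In particular, $\Lambda=\pi\kappa[1+o(1)]/D_l(\kappa L)>0$. Using (3.5),
$$\tilde\Lambda/\Lambda=1+O(k^C\varepsilon),\qquad \eta\equiv\tilde\Phi-\Phi=O(k^C\varepsilon).$$
So $|R|<1$ and (2.5) applies. Direct differentiation gives
$$|\partial_\Lambda\ln P|,\ |\partial_\Phi\ln P|\le\frac{2}{\sinh2\Lambda}.$$
For $1/L\le\kappa\le\ln L$ we have $\Lambda\ge c\kappa$. The error in $\ln P$ is then $O(k^C\varepsilon/\sinh c\kappa)=O(L^{-2})$, which proves (1.5) in this range. For $\kappa\le1/L$, replacing only $\tilde\Lambda$ by $\Lambda$ costs $O(L^{-3})$, which proves (1.6).

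We still need the velocity dependence of $\eta$. Apply Section 3.2 with $\kappa_0=0$ to complex $\kappa^2$ in the disc $|\kappa^2|\le1/L$. There, $\tilde y-s$ and $\ln[H_y(\tilde y)/N]$ are analytic and $O(L^{-3})$. By the Schwarz lemma, they differ from their values at $\kappa=0$ by $O(\kappa^2L^{-2})$.

For real $\kappa\le1/L$, the shift $s$ stays real and varies by $O(\kappa^2)$. Thus $\operatorname{Re}\tilde b$ varies by $O(\kappa^2)$, while $\operatorname{Im}\tilde b$ and $\tilde\theta$ vary by $O(\kappa^2L^{-2})$. Now write
$$\eta=\tilde\theta-\theta+\tfrac12\operatorname{Im}\int_b^{\tilde b}F\,dx .$$
We have $F=O(1/L)$ and $F+2l/x=O(\kappa^2L)$ on the disc $|x-L|\le cL$. Both are real on the real axis, so their imaginary parts near $b$ are smaller by another factor of $L$. Moving the endpoint $\tilde b$ and changing the integrand therefore each contribute $O(\kappa^2L^{-2})$. This proves (1.7).

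Finally, a change in $\ln g$ only translates $Q$ in $y$. Eq. (3.3) and the simplicity of the zero then give the Lipschitz property.

### 3.4 Intermediate Velocities

For $\ln L\le\kappa\le L^2$, it suffices to show that $R$ is small. On the line $x=t+i\pi/2$,
$$\frac{d}{dt}\operatorname{Im}(\bar\Psi\Psi')=|\Psi|^2\operatorname{Im}V=|\Psi|^2\frac{t}{|x|^2}\left[ge^{-t}-\frac{\pi l(l+1)}{|x|^2}\right].$$
This is non-negative for $1\le t\le L$, since $ge^{-L}\sim e^{-2\gamma}L$. At $t=1$ we have $\vartheta<0$, so (2.1) and (2.2) give $\operatorname{Im}(\Psi'/\Psi)>0$. Hence $z=\Psi'/\Psi$ also has positive imaginary part at $t=L$.

Beyond that point, $\int|V|\,dt=O(1)$. The Volterra equations for $f$ and $f^*$ show that they are plane waves up to relative errors $O(1/\kappa)$. Evaluating the Wronskians at $t=L$ gives
$$|R|=e^{-\pi\kappa}\left|\frac{z-i\kappa+O(1)}{z+i\kappa+O(1)}\right|\left[1+O(1/\kappa)\right]\le2L^{-\pi}.$$
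Both $S_l/S_l^{\rm C}$ and $P$ are therefore $1+O(L^{-3})$, and (1.5) holds.

### 3.5 High Velocities

For $\kappa\ge L^2$, we compare with the Coulomb problem on the real axis. Put
$$\sigma=g+\kappa,\qquad t=\sigma x,\qquad p^2=\frac{\kappa^2}{\sigma^2}+\frac g\sigma\frac{e^{-t/\sigma}}{t}.$$
The adiabatic invariant $I=pu^2+(u_t+p_tu/2p)^2/p$ of a real solution obeys
$$|(\ln I)_t|\le\left|p^{-1/2}(p^{-1/2})_{tt}\right|+\frac{l(l+1)}{t^2p}\le C\left[\frac1{t^2p}+\frac{|p_t|}{\sigma p^2}\right].$$
Here $p$ is decreasing, $p\ge\kappa/\sigma$, and $p\ge ct^{-1/2}$ for $1\le t\le\sigma$. So $\ln I$ changes by $O(t_0^{-1/2}+1/\kappa)$ between $t_0\ge1$ and infinity. The same bound holds in the Coulomb problem.

Choose $t_0=L^4$. The two potentials differ by at most $1/g$, and the bound on $I$ shows that propagators on $[1,t_0]$ grow at most as a power of $t_0$. On $[0,1]$, the regular solution depends smoothly on the bounded parameters $\kappa/\sigma$, $g/\sigma$ and $1/\sigma$. The two invariants at $t_0$ thus agree to relative order $t_0^C/g$.

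Since $I(\infty)\propto\mathcal A^2$, we find $S_l/S_l^{\rm C}=1+O(L^{-2})$. In this range $P$ is exponentially close to one, which completes the proof.

## 4 Application 1: Saturation and Resonances

### 4.1 The Saturated Enhancement

Taking $\kappa\to0$ in (1.6) gives
$$S_l(0)=\frac{\Sigma_l\,[1+O(L^{-3})]}{\sin^2[\Phi_0+\eta(g,0)]},\qquad \Phi_0=\theta-l\arg b,\tag{4.1}$$
where
$$\Sigma_l=\frac{\pi\operatorname{Im}[(gb)^{2l+1}]}{(2l)!\,(2l+1)!}\sim\frac{\pi^2g^{2l+1}L^{2l}}{(2l)!^2}.$$
This is the floor of the enhancement between resonances. The corresponding floor in the Hulthén model [2, Eq. (46)] is asymptotically $\pi^2(6g/\pi^2)^{2l+1}/l!^4$. Their ratio is
$$\frac{\Sigma_l}{\Sigma_l^{\rm H}}\sim\left(\frac{\pi^2}{6}\right)^{2l+1}\binom{2l}{l}^{-2}L^{2l}.$$
It tends to $1.64$ for $s$-waves and grows as $1.11L^2$ for $p$-waves. The logarithms appear because the centrifugal barrier begins at $r\simeq L/m_\phi$. For $l\ge1$, the Coulomb growth therefore continues down to $v\sim m_\phi/(m_\chi L)$.

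### 4.2 Resonance Positions

Resonances occur when $\Phi_0+\eta(g,0)=n\pi$. The left side is $\sqrt{2\pi g}$ plus a bounded function that is Lipschitz in $\ln g$, so it increases strictly. There is thus exactly one resonance $g_{nl}$ for each large integer $n$. Expanding with (1.3),
$$\sqrt{\frac{2g_{nl}}{\pi}}=n+\frac lL+\frac{1/2-l}{L^2}+O(L^{-3}).\tag{4.2}$$
The first term gives the quadratic spacing of [1] with the coefficient found in [3,4]. The others split the partial waves and shift the $s$-wave. Notice that $g_{nl}-\pi n^2/2$ diverges with $n$, even for $l=0$.

Table 1 compares the solutions of $\Phi_0=n\pi$ with published values. Our entries here and in Table 2 are hand evaluations of the closed formulas, and the proof does not use them.

| $(n,l)$ | Numerical [6] | Hulthén [2] | $\pi n^2/2$ [3,4] | WKB [6] | This work |
|---|---|---|---|---|---|
| (1,0) | 1.680 | 1.645 | 1.571 | – | 1.686 |
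| (2,0) | 6.447 | 6.580 | 6.283 | – | 6.431 |
| (3,0) | 14.34 | 14.80 | 14.14 | – | 14.31 |
| (4,0) | 25.37 | 26.32 | 25.13 | – | 25.33 |
| (2,1) | 9.08 | 6.58 | 6.28 | 9.37 | 8.45 |
| (3,1) | 17.7 | 14.8 | 14.1 | 18.1 | 16.9 |
| (4,1) | 29.5 | 26.3 | 25.1 | 29.9 | 28.4 |

*Table 1: Resonant values of $g$. For these states, $n$ is the principal quantum number.*

Although $L$ is not large here, the $s$-wave positions are accurate to $0.4\%$ with no fitted parameter. For the lowest $p$-wave positions, the WKB quantization of [6] remains more accurate than our formula.

## 5 Application 2: Quasi-Bound States

Take $l\ge1$ and $\kappa L\ll1$, and let the detuning $\Delta=g_{nl}/g-1$ satisfy $|\Delta|\sqrt g\ll1$. Expanding (1.4) and using (1.7) gives
$$\Phi+\eta-n\pi=\rho\kappa^2-\beta\Delta,\qquad \Lambda=\tau\kappa^{2l+1}.$$
Up to relative errors $O(L^{-3}+\kappa^2L^2)$, the coefficients are
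$$\beta=\frac{d\Phi_0}{d\ln g},\qquad \rho=\frac{\operatorname{Im}(b^2)}{2(2l-1)},\qquad \tau=\frac{\operatorname{Im}(b^{2l+1})}{(2l+1)(2l-1)!!^2}.$$
Eq. (1.6) then reduces to
$$S_l\simeq\frac{\Sigma_l}{(\rho\kappa^2-\beta\Delta)^2+\tau^2\kappa^{4l+2}}.\tag{5.1}$$
This is the line shape identified in [6], now with asymptotically exact coefficients. Exactly on a $p$-wave resonance, the logarithms cancel at leading order and
$$S_1\simeq\frac{g^3}{4\kappa^4}=\frac{4\alpha^3m_\phi}{m_\chi v^4}.$$

We can also see why the WKB line shape does not become exact for light mediators. There, $\rho$ is replaced by an integral over the well,
$$\rho_{\rm WKB}=\frac12\int\frac{dx}{\sqrt{ge^{-x}/x-(l+1/2)^2/x^2}}\sim\frac{\pi L}{2l+1},$$
which is dominated by the outer turning point. The true value is $\rho\sim\pi L/(2l-1)$. At a given detuning, the WKB energy of the $p$-wave peak tends to three times the correct one.

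Ref. [6] tabulates three coefficients that fix the position, normalization and width of the peak. In our notation they are
$$A_{nl}=\frac{\beta}{\rho g^2},\qquad B_{nl}=\frac{\Sigma_l}{\rho^2g^4},\qquad C_{nl}=\frac{2\tau g^{2l-1}}{\rho}.$$

| | $A_{21}$ | $B_{21}$ | $C_{21}$ | $A_{31}$ | $B_{31}$ | $C_{31}$ |
|---|---|---|---|---|---|---|
| Numerical [6] | 0.0139 | 0.0209 | 26.4 | 0.00333 | 0.0138 | 74.6 |
| WKB [6] | 0.0222 | 0.0536 | 44.3 | 0.00563 | 0.0441 | 141 |
| This work | 0.0104 | 0.0146 | 14.3 | 0.00278 | 0.011 | 55 |

*Table 2: The two lowest $p$-wave peaks. We evaluate our formulas at the published critical couplings, where $b\simeq1.880+2.483i$ and $2.443+2.551i$.*

Our values are low by 17–46% and improve from $n=2$ to $n=3$. The WKB values are high by 60–220% and worsen.

## 6 Summary

For a light mediator, the Yukawa Sommerfeld factor is the Coulomb factor multiplied by an explicit function of one complex length. Eqs. (1.5)–(1.7) establish this at all velocities in each fixed partial wave. They determine the saturated enhancement (4.1), the resonance positions (4.2) and the quasi-bound-state peaks (5.1).

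The result has limits. The errors fall only as powers of $\ln g$, and we have not computed their constants. The estimates are not uniform in $l$. In particular, (4.1) is meaningful only when $(2l+1)\arg b<\pi$, which excludes the lowest resonances with $l\ge2$. We have also treated a single attractive channel, with annihilation included at first order. Very close to a resonance, $S_l$ should be used as the input to a unitarized calculation such as [12].

## References

[1] M. Lisanti, *Lectures on Dark Matter Physics*, arXiv:1603.03797.

[2] S. Cassel, *Sommerfeld factor for arbitrary partial wave processes*, arXiv:0903.5307.

[3] T. R. Slatyer, *The Sommerfeld enhancement for dark matter with an excited state*, arXiv:0910.5713.

[4] E. Z. Liverts and N. Barnea, *Transition states and the critical parameters of central potentials*, arXiv:1104.3680.

[5] A. Kamada, T. Kuwahara and A. Patel, *Quantum Theory of Dark Matter Scattering*, arXiv:2303.17961.

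[6] M. Beneke, T. Binder, L. De Ros and M. Garny, *Enhancement of p-wave dark matter annihilation by quasi-bound states*, arXiv:2403.07108.

[7] M. M. Flores, K. Petraki and T. Pignard, *Variable-phase methods and data for long-range scattering*, arXiv:2610.30261.

[8] G. F. Gribakin and V. V. Flambaum, Phys. Rev. A **48** (1993) 546.

[9] H. Friedrich and J. Trost, Phys. Rep. **397** (2004) 359.

[10] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (1964), §§7.1, 10.1 and 14.1.

[11] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).

[12] K. Blum, R. Sato and T. R. Slatyer, *Self-consistent Calculation of the Sommerfeld Enhancement*, arXiv:1603.01383.
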